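# A short proof of the hyperbolic Marcus–Spielman–Srivastava theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Brändén's extension of the Marcus–Spielman–Srivastava theorem to hyperbolic polynomials. It gives his exact constant and needs no rank hypothesis. Euler's identity replaces the convexity analysis of barrier functions, and linearity of the trace replaces interlacing families. The only prerequisite is Gårding's classical theorem on hyperbolicity cones, whose short proof we include.

## 1. The theorem

Let $p$ be a homogeneous polynomial of degree $d\ge1$ on a finite-dimensional real vector space $V$. It is *hyperbolic* with respect to $e\in V$ if $p(e)\neq0$ and, for every $x\in V$, all zeros of $\lambda\mapsto p(\lambda e-x)$ are real. These zeros are the *eigenvalues* of $x$. Their sum is $\operatorname{tr}(x)$, the largest is $\lambda_{\max}(x)$, and their largest absolute value is $\|x\|$.

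The *hyperbolicity cone* $C(p)$ consists of the vectors whose eigenvalues are all positive. Its closure $\overline C(p)$ consists of those whose eigenvalues are all nonnegative. Write $[m]=\{1,\dots,m\}$ and

$$
\delta(\alpha,m)=\left(1-\frac1m+\sqrt{\alpha-\frac1m\Bigl(1-\frac1m\Bigr)}\right)^2 .
$$

**Theorem 1.** *Let $h$ be hyperbolic with respect to $e$, and let $k\ge2$ be an integer. Suppose $u_1,\dots,u_m\in\overline C(h)$ satisfy $\sum_i u_i=e$ and $\operatorname{tr}(u_i)\le\epsilon$ for all $i$. Then there is a partition $[m]=S_1\cup\dots\cup S_k$ such that*

$$
\Bigl\|\sum_{i\in S_j}u_i\Bigr\|\le\frac1k\,\delta(k\epsilon,m)\qquad\text{for all } j\in[k].
$$

As usual, parts may be empty. Theorem 1 follows at once from a selection theorem.

**Theorem 2.** *Let $g$ be hyperbolic with respect to $e\in V$. Let $A_1,\dots,A_m\subset\overline C(g)$ be finite sets, and let $v_i$ lie in the convex hull of $A_i$. Suppose $\sum_i v_i=e$ and $\operatorname{tr}(v_i)\le\alpha$ for all $i$. Then there are $a_i\in A_i$ with*

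$$
\lambda_{\max}(a_1+\dots+a_m)\le\delta(\alpha,m).
$$

### Previous work

Marcus, Spielman and Srivastava [MSS] proved Theorem 1 for Hermitian matrices of rank one, with the bound $(1+\sqrt{k\epsilon})^2/k$. This solved the Kadison–Singer problem. Brändén [B14, Theorems 1.3 and 5.1] proved Theorems 1 and 2 when the $u_i$, respectively the elements of the $A_i$, have rank at most one. The rank hypothesis was later removed by Cohen [C] for matrices and by Brändén [B18] in general. Bounds that depend on the rank appear in [BCMS, B18, XXZ].

The proofs in [MSS, B14, B18], and Tao's streamlined account of the matrix case [T], have two main components:

- A barrier argument bounds the largest zero of a mixed characteristic polynomial. It uses both monotonicity and a convexity property of the barrier functions.
- An interlacing argument compares that zero with the largest zero for some particular choice of vectors.

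In 2026, proofs without interlacing were found for matrices. Ezeunala and Jiang [EJ], Kathuria [K], and Jadbabaie, Saberi and Sra [JSS] give algorithms guided by matrix potentials. Akbas and Sra [AS] combine a Gaussian estimate with a vector-balancing theorem. These arguments are considerably longer and do not give Theorem 1. For $k=2$, the deviation from $1/2$ is $6.5\sqrt\epsilon$ in [EJ] and $1.69\sqrt\epsilon$ in [JSS], compared with $\sqrt{2\epsilon}+\epsilon$ in [MSS]. The simplest proof I know of Brändén's theorem is still that of [B14].

### What is new

The statements above are known. The contribution is a proof in which each of the two components is replaced by a few lines.

1. **The barrier step follows from monotonicity and Euler's identity** (Lemma 4(b)). No barrier function is differentiated, and no convexity estimate for one is needed.
2. **The selection step follows from linearity of the trace** (Step 3 in Section 4). It uses no interlacing and no expected characteristic polynomial, so the rank of the vectors plays no role.

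I retain Brändén's polynomial $H$, his sequence of test points and his final averaging [B14], which adapt the method of [MSS]. The reduction of Theorem 1 to Theorem 2 is from [MSS]. Lemmas 3 and 4(a) are known, and are proved here in full. Choosing a vector by averaging a linear test is in the spirit of [BSS].

## 2. Traces

Let $p$ be hyperbolic of degree $d$ with respect to $e$, and put $C=C(p)$.

**Gårding's theorem** ([G]; see the appendix). *The set $C$ is an open convex cone, and it is the connected component of $\{p\ne0\}$ containing $e$. Moreover, $p$ is hyperbolic with respect to every $x\in C$, with the same cone.*

In particular, $C+\overline C\subseteq C$, and $p$ has constant sign on $C$.

For $x\in C$ and $v\in V$, let $\mu_1,\dots,\mu_d$ be the eigenvalues of $v$ with respect to $x$, and let $\operatorname{tr}_x(v)$ be their sum. By homogeneity,

$$
p(x+\eta v)=p(x)\prod_l(1+\eta\mu_l),\qquad\text{so}\qquad \operatorname{tr}_x(v)=\frac{D_vp(x)}{p(x)}, \tag{1}
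$$

where $D_v$ is the directional derivative. Thus $\operatorname{tr}_x$ is linear, it is nonnegative on $\overline C$, and $\operatorname{tr}_e=\operatorname{tr}$. It also satisfies *Euler's identity* $\operatorname{tr}_x(x)=d$. Finally,

$$
v\in\overline C\ \text{ and }\ \operatorname{tr}_x(v)<1\quad\Longrightarrow\quad x-v\in C, \tag{2}
$$

because the eigenvalues $1-\mu_l$ of $x-v$ with respect to $x$ are then positive.

## 3. Two lemmas

The first lemma adds a variable that turns a trace bound into membership in a cone. It is essentially [B14, Theorem 3.1(2)], and we prove it by the standard half-plane argument.

**Lemma 3.** *Let $v\in\overline C$. Then $q(x,y)=p(x)-yD_vp(x)$ is hyperbolic on $V\oplus\mathbb R$ with respect to $(e,0)$. The vector $(x,0)$ has the same eigenvalues as $x$, and $(0,-1)\in\overline C(q)$. For $y\ge0$,*

$$
(x,y)\in C(q)\iff x\in C\ \text{ and }\ y\operatorname{tr}_x(v)<1. \tag{3}
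$$

*Proof.* Let $\zeta=\lambda e-x$, where $x\in V$ and $\operatorname{Im}\lambda>0$. If $\operatorname{Im}\eta\ge0$, the imaginary part of $\zeta+\eta v$ lies in $C$. Since $p$ is hyperbolic with respect to that vector, $p(\zeta+\eta v)\ne0$. So all zeros $\eta_l$ of $\eta\mapsto p(\zeta+\eta v)$ lie in the open lower half-plane, and

$$
D_vp(\zeta)/p(\zeta)=-\sum_l 1/\eta_l
$$

is either nonreal or an empty sum. Hence $q(\zeta,y)\neq0$ for all real $y$. Since $q$ is real and homogeneous, and $q(e,0)\neq0$, it is hyperbolic.

The claim about $(x,0)$ is clear. The identity $q(\lambda e,1)=p(e)\lambda^{d-1}(\lambda-\operatorname{tr}v)$ shows that $(0,-1)\in\overline C(q)$. So for $y\ge0$, the condition $(x,y)\in C(q)$ forces $(x,0)\in C(q)$, that is, $x\in C$. For $x\in C$, Gårding's theorem shows that $(x,y)\in C(q)$ exactly when $q(x,\eta)=p(x)(1-\eta\operatorname{tr}_xv)$ has no zero with $0\le\eta\le y$. This is (3). ∎

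**Lemma 4.** *Let $x\in C$ and $v,w\in\overline C$.*

*(a) We have $\operatorname{tr}_{x+w}(v)\le\operatorname{tr}_x(v)$.*

*(b) If $D_w^2p\equiv0$, then $\operatorname{tr}_{x+v}(v)<1+\operatorname{tr}_{x+w}(v)$.*

*Proof.* (a) Take $q$ as in Lemma 3. Adding $(w,0)\in\overline C(q)$ maps $C(q)$ into itself. By (3), every $y\ge0$ with $y\operatorname{tr}_x(v)<1$ therefore satisfies $y\operatorname{tr}_{x+w}(v)<1$. Both traces are nonnegative, so (a) follows.

(b) Put $z=x+v+w$. Since $p$ is affine in the direction $w$, we have $\operatorname{tr}_z(w)=1-p(x+v)/p(z)<1$. Using Euler's identity twice and (a) twice,

$$
\operatorname{tr}_{x+v}(v)=d-\operatorname{tr}_{x+v}(x)\le d-\operatorname{tr}_z(x)=\operatorname{tr}_z(w)+\operatorname{tr}_z(v)<1+\operatorname{tr}_{x+w}(v).\qquad∎
$$

Part (b) has a simple meaning. The traces of the summands of a vector, taken with respect to that vector, add up to $d$. When the summand $w$ is added, it takes less than one unit of this total, and no other summand gains. So $v$ loses less than one unit.

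## 4. Proof of the theorems

### Proof of Theorem 2

Taking traces gives $m\alpha\ge\deg g\ge1$. There are finitely many choices of $(a_1,\dots,a_m)$, and $\delta$ is continuous in $\alpha$. So we may increase $\alpha$ slightly and assume that $\operatorname{tr}(v_i)<\alpha$ for all $i$ and that $\alpha>1/m$. Put

$$
b=\frac1m,\qquad s=1-b+\sqrt{\alpha-b(1-b)}>1,\qquad t=\frac{s}{s-1}.
$$

Then

$$
s^2=\delta(\alpha,m),\qquad \frac1s+\frac1t=1,\qquad \alpha=(1-b)(s-1)^2+bs^2. \tag{4}
$$

Let $f_1,\dots,f_m$ be the standard basis of $\mathbb R^m$. On $V\oplus\mathbb R^m$ define

$$
H(x,y)=\prod_{i=1}^m(1-y_iD_{v_i})\,g(x).
$$

By $m$ applications of Lemma 3, $H$ is hyperbolic with respect to $e$, and the vectors of $V$ keep their eigenvalues. Put $\Gamma=C(H)$. From now on, traces refer to $H$.

The factors in $H$ commute, so any one of them can be applied last. Lemma 3 therefore gives $-f_i\in\overline\Gamma$ for each $i$. It also shows that, if $\eta\ge0$ and the $y_i$-coordinate of $z$ is zero, then

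$$
z+\eta f_i\in\Gamma\iff z\in\Gamma\ \text{ and }\ \eta\operatorname{tr}_z(v_i)<1. \tag{5}
$$

**Step 1: induction.** For $S\subseteq[m]$, put $z_S=\alpha t\,e+\sum_{i\in S}(sv_i+f_i)$. We claim that

$$
z_S+tf_j\in\Gamma\qquad\text{for all } j\notin S. \tag{6}
$$

For $S=\varnothing$ this follows from (5), since $t\operatorname{tr}_{\alpha te}(v_j)=\operatorname{tr}(v_j)/\alpha<1$.

Assume (6) for $S$, and let $i,j\notin S$ be distinct. Then $x:=z_S+tf_j\in\Gamma$. Also $z_S+tf_i\in\Gamma$, so $\operatorname{tr}_{z_S}(v_i)<1/t$ by (5). Since $H$ is affine in $y_j$, Lemma 4(b) applies with $v=sv_i$ and $w=-tf_j$. After division by $s$, it gives

$$
\operatorname{tr}_{x+sv_i}(v_i)<\frac1s+\operatorname{tr}_{z_S}(v_i)<\frac1s+\frac1t=1.
$$

By (5), the point $x+sv_i+f_i=z_{S\cup\{i\}}+tf_j$ lies in $\Gamma$. This proves (6).

**Step 2: averaging.** Take $S=[m]\setminus\{j\}$ in (6) and average over $j$. Since $\Gamma$ is convex and $\sum_i v_i=e$,

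$$
\bigl(\alpha t+(1-b)s\bigr)\,e+(1-b+bt)(f_1+\dots+f_m)\in\Gamma .
$$

By (4) and the relation $t(s-1)=s$, we have $\alpha t+(1-b)s=s^2(1-b+bt)$. Hence

$$
s^2e+f_1+\dots+f_m\in\Gamma. \tag{7}
$$

**Step 3: selection.** Suppose $z+f_i\in\Gamma$, where the $y_i$-coordinate of $z$ is zero. By (5), $z\in\Gamma$ and $\operatorname{tr}_z(v_i)<1$. Since $\operatorname{tr}_z$ is linear, some $a_i\in A_i$ satisfies $\operatorname{tr}_z(a_i)<1$. By (2), $z-a_i\in\Gamma$.

We can therefore replace $f_1,\dots,f_m$ in (7), one at a time, by vectors $-a_1,\dots,-a_m$ without leaving $\Gamma$. At the end,

$$
s^2e-(a_1+\dots+a_m)\in\Gamma\cap V=C(g).
$$

Thus $\lambda_{\max}(a_1+\dots+a_m)<s^2=\delta(\alpha,m)$. ∎

### Proof of Theorem 1

The polynomial $g(x^1,\dots,x^k)=h(x^1)\cdots h(x^k)$ is hyperbolic with respect to $(e,\dots,e)$. The eigenvalues of a $k$-tuple are those of its $k$ blocks taken together.

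Let $a_{ij}$ have $ku_i$ in block $j$ and zeros elsewhere, and put $A_i=\{a_{i1},\dots,a_{ik}\}$. The averages $v_i=\frac1k\sum_j a_{ij}=(u_i,\dots,u_i)$ sum to $(e,\dots,e)$ and have trace at most $k\epsilon$. Theorem 2 gives indices $j(i)$ with

$$
\lambda_{\max}\Bigl(\sum_i a_{i,j(i)}\Bigr)\le\delta(k\epsilon,m).
$$

Put $S_j=\{i:j(i)=j\}$. Block $j$ of this sum is $k\sum_{i\in S_j}u_i$, which lies in $\overline C(h)$. Its eigenvalues therefore lie in $[0,\delta(k\epsilon,m)]$. ∎

## 5. Comparison with the earlier proof

The numbering in the middle column is that of [B14].

| Task | Earlier proof | This proof |
|---|---|---|
| Hyperbolicity of $H$ | A cited theorem on derivatives of hyperbolic polynomials (3.1, 3.3) | Lemma 3, proved directly |
| Barrier step | Concavity of $h/D_vh$, a tangent-line estimate, a differential identity, two auxiliary inequalities, and a translation back to cones (3.1(3), 4.2–4.4) | Lemma 4 |
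| Selection | The cited common-interleaver theorem and the theory of compatible families (2.1–2.3, 3.5) | Step 3 |
| Passage from $H$ to sums of vectors | Invariance of rank, the rank-one identity, and expected polynomials (3.2, 3.4, 5.1) | Not needed |
| Arbitrary rank | A further splitting and limiting argument in [B18] | Not needed |

The sharper rank-dependent bounds of [BCMS, B18, XXZ] and the efficient algorithms of [EJ, K, JSS] are not claimed here.

## Appendix: proof of Gårding's theorem

This is the classical argument; see [G, R].

The eigenvalues $\lambda_l(x)$ depend continuously on $x$. Those of $\sigma x+\tau e$ are $\sigma\lambda_l(x)+\tau$, and $p(x)=p(e)\prod_l\lambda_l(x)$. Hence $C$ is an open cone that is star-shaped about $e$ and relatively closed in $\{p\neq0\}$. It is therefore the component of $\{p\neq0\}$ containing $e$.

Fix $c\in C$, $x\in V$ and $\sigma>0$. For $0\le\theta\le1$, the polynomial

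$$
\lambda\mapsto p(\lambda c+\mathrm i\sigma e-\theta x)
$$

has leading coefficient $p(c)\ne0$. It has no real zero, because $p$ is hyperbolic with respect to $e$. At $\theta=0$ its zeros are $-\mathrm i\sigma/\lambda_l(c)$, which lie in the lower half-plane. By continuity, its zeros also lie there at $\theta=1$.

Letting $\sigma\to0$, we find that the real polynomial $p(\lambda c-x)$ has no zero in the open upper half-plane, so all its zeros are real. Thus $p$ is hyperbolic with respect to $c$. By the first paragraph, the corresponding cone is the component containing $c$, namely $C$, and it is star-shaped about $c$. Since $c\in C$ was arbitrary, $C$ is convex. ∎
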